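# A Short Proof of the Rate of Price Discovery in Iterative Combinatorial Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abernethy, Lahaie and Telgarsky bounded the rate at which a subgradient auction approaches optimal prices when bidders follow a random utility model. We give a self-contained proof of about one page. It treats the pricing objective as a maximum over pairs of a bid and an allocation, and uses no subdifferential calculus, no subgradient of the expected objective, and no separate coercivity lemma. The constants are explicit, and for polynomial prices of degree $r$ on $m$ items the dependence on $m$ improves from $m^{2r}$ to $m^r$. The bound for arbitrary bidding follows from the same inequalities. We also show that a condition on the family of bundles, used implicitly in the original proof, cannot be dropped.

## 1. Introduction.

An iterative combinatorial auction searches for prices at which the bundles that buyers demand fit together into an allocation. The seller may price single items, whole bundles, or small combinations of items. Richer schemes can clear more markets, but they leave more parameters to be learned from the bids.

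Abernethy, Lahaie and Telgarsky [2016], henceforth ALT, quantified this cost. Their main theorem concerns bidders whose valuations are drawn afresh in each round. After $T$ rounds, with probability at least $1-\delta$, the averaged prices are optimal for the expected pricing objective up to an error of
$$
\mathcal O\Big(\kappa^2V\ln T\sqrt{\ln(1/\delta)}\big/\sqrt T\Big).
$$
Here $V$ is the scale of the valuations and $\kappa$ reflects the pricing scheme.

Their proof obtains an optimum from a coercivity lemma and bounds it in a second lemma. It identifies the price update through subdifferential calculus, compares the update with a subgradient of the expected objective, and passes the difference through a descent lemma with error terms. Both subgradient sequences are then bounded for each pricing scheme in turn.

In this paper we show that most of these steps can be removed. Three observations take their place.

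- Testing the objective on a single bundle gives one inequality, which yields both the existence of an optimum and the bound on its prices.
- The analysis needs only one scalar per round, and this scalar bounds the round's regret for every realized valuation. We can take its expectation directly, without differentiating the expected objective.
- The demand for a feature and its supply are both counts of agents. This bounds the update under bundle and polynomial prices at once, and is the source of the improved rate.

What remains is inclusion–exclusion, a telescoping sum and an exponential moment bound. These are classical and also underlie the proof of ALT. We carry out all three in full.

Section 2 sets up the model, Section 3 locates the optimal prices, and Section 4 describes the auction. Section 5 contains the main theorem, Section 6 treats arbitrary bidding, and Section 7 concludes. The main text sketches the arguments, and Appendix A gives them in full.

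*Related work.* The linear programming view of combinatorial auction prices is due to Bikhchandani and Ostroy [2002], and de Vries et al. [2007] discuss auctions as subgradient methods. Polynomial prices are studied by Lahaie [2011] and by Lahaie and Lubin [2025]. For item prices, Paes Leme and Wong [2015] derive a subgradient from aggregate demand and confine the optimal prices to a box. Finster et al. [2026] apply stochastic subgradient methods to trading networks. From ALT we take the model, the statements, and two ideas: comparing an optimum with zero prices, and recovering polynomial coefficients by Möbius inversion.

The telescoping sum is the standard one for projected gradient methods [Zinkevich 2003; Nemirovski et al. 2009]. Passing from a bound on each sample path to a stochastic guarantee is the online-to-batch idea of Cesa-Bianchi et al. [2004]. The exponential moment argument is that of Hoeffding [1963] and Azuma [1967]. Ene and Nguyen [2022] refine it to handle unbounded domains, which we do not need. Our counterexample uses the familiar fact that 0-1 linear systems can have very large solutions [Alon and Vũ 1997].

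## 2. The formal model.

A seller offers $m$ items to $n$ agents. Bids are placed on a family $X$ of $\ell\ge1$ nonempty bundles. An agent may also take nothing, which has value and price zero.

*Notation.* A vector $a\in\mathbf R^{n\ell}$ has an entry $a_i(x)$ for each agent $i$ and bundle $x\in X$. Valuation profiles $v$ and prices $p$ are such vectors.

Let $H\subseteq\{0,1\}^{n\ell}$ consist of the assignments of at most one bundle to each agent. Let $F\subseteq H$ consist of those in which no item is assigned twice. Both sets contain $0$ and every standard basis vector. ALT work with the convex hulls of these sets, over which linear functions have the same maxima.

*Price representation.* Prices take the form $p=Gw$, for a fixed matrix $G\in\mathbf R^{n\ell\times d}$ and a parameter $w\in\mathbf R^d$. The coordinates of $w$ are called features. The matrix is arbitrary, but two choices receive explicit bounds.

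- **Bundle**, $G=G_{\mathrm{id}}$. The features are the bundles of $X$, and $p_i(x)=w(x)$. Here $d=\ell$.
- **Polynomial**, $G=G_{\mathrm p(r)}$. The features are the nonempty sets $S$ of at most $r$ items, and $p_i(x)=\sum_{S\subseteq x}w(S)$. Each feature is the set of entries of some $r$-tuple of items, so $d\le m^r$. Item pricing is the case $r=1$.

We call $X$ *$r$-closed* if every nonempty set of at most $r$ items that lies inside a bundle of $X$ is itself in $X$. The family of all nonempty bundles is $r$-closed for every $r$.

## 3. Allocation and pricing.

The pricing objective is the sum of the agents' best utility, the seller's best revenue, and a regularizer of weight $\lambda\ge0$. We write it as one maximum:
$$
\mathscr D_\lambda(w;v)=\max_{b\in H,\;q\in F}\Big\{v^\top b+(q-b)^\top Gw\Big\}+\frac\lambda2\|w\|_2^2. \tag{1}
$$
Given a distribution $\nu$ over valuation profiles, put $f(w)=\mathbf E_\nu[\mathscr D_\lambda(w;v)]$.

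**Proposition 3.1.** *Suppose $\mathbf E_\nu\|v\|_\infty\le V<\infty$. For every $G$ and every $\lambda\ge0$, the function $f$ is finite and convex, and has a minimizer $\bar w$ with the following properties.*

- *If $G=G_{\mathrm{id}}$, then $\|\bar w\|_2\le(n+1)V\sqrt\ell$.*
- *If $G=G_{\mathrm p(r)}$ and $X$ is $r$-closed, then $\|\bar w\|_2\le(n+1)V2^rm^{r/2}$.*

The proof lets a single bundle be demanded or sold in (1), which gives $f(w)\ge\|Gw\|_\infty-V$. Hence any parameter that does as well as $w=0$ has bounded prices. Both existence and the norm bounds follow from this.

## 4. Iterative auction.

The auction of ALT appears in Figure 1. We write $v^t$ for the valuation profile behind the bids of round $t$, and $\Pi_R$ for Euclidean projection onto the ball of radius $R$ about the origin.

> Start from $w^1=0$. In each round $t=1,2,\dots$:
>
> 1. The seller posts $p^t=Gw^t$.
> 2. The agents submit some $b^t\in H$ maximizing $(v^t-p^t)^\top b$.
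> 3. The seller picks some $q^t\in F$ maximizing $(p^t)^\top q$.
> 4. With $g^t=G^\top(q^t-b^t)+\lambda w^t$, the next parameter is $w^{t+1}=\Pi_R(w^t-\eta^tg^t)$.
>
> **Figure 1.** The subgradient auction.

From now on $V>0$, $\eta^t=V/\sqrt t$ and $0\le\lambda\le1/V$. Define
$$
\kappa=\max_{b\in H,\;q\in F}\|G^\top(q-b)\|_2+\frac RV,
\qquad
h_T=\sum_{t=1}^T\frac1t\le1+\ln T .
$$
Suppose $G$ has 0-1 entries, as $G_{\mathrm{id}}$ and $G_{\mathrm p(r)}$ do. Each coordinate of $G^\top b$ or $G^\top q$ then counts the agents whose bundle has a given feature. Two such counts differ by at most $n$, so
$$
\kappa\le n\sqrt d+R/V. \tag{2}
$$

The next statement contains all that we use about the dynamics.

**Proposition 4.1.** *Fix $z$ with $\|z\|_2\le R$, and set $Y_t=(g^t)^\top(w^t-z)$. For every sequence of valuations:*

- *(a) $\mathscr D_\lambda(w^t;v^t)-\mathscr D_\lambda(z;v^t)\le Y_t$;*
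- *(b) $|Y_t|\le2\kappa^2V$;*
- *(c) $\sum_{t=1}^T\eta^tY_t\le\kappa^2V^2h_T$.*

Part (a) holds because the pair $(b^t,q^t)$ is optimal in (1) at $w^t$ and is still available at $z$. Part (b) is Cauchy–Schwarz, and part (c) comes from tracking $\|w^t-z\|_2^2$.

## 5. Stochastic bidding.

Now let each $v^t$ be drawn from $\nu$, independently of all earlier rounds. The agents' values within a round may be correlated in any way. Ties may be broken by any measurable rule, including one that is randomized or depends on the history. For a horizon $T$, put
$$
\hat\eta^t=\frac{\eta^t}{\sum_{s=1}^T\eta^s},\qquad \hat w^T=\sum_{t=1}^T\hat\eta^tw^t .
$$

**Theorem 5.1.** *Let $V=\mathbf E_\nu\|v\|_\infty\in(0,\infty)$. Then $f$ has a minimizer. For any minimizer $\bar w$, any $R\ge\|\bar w\|_2$, any $T\ge1$ and any $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$
f(\hat w^T)-f(\bar w)\le\sum_{t=1}^T\hat\eta^t\big(f(w^t)-f(\bar w)\big)\le\frac{\kappa^2V}{\sqrt T}\Big(h_T+6\sqrt{h_T\ln(1/\delta)}\Big). \tag{3}
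$$

- *If $G=G_{\mathrm{id}}$, the radius $R=(n+1)V\sqrt\ell$ suffices, and gives $\kappa\le2(n+1)\sqrt\ell$.*
- *If $G=G_{\mathrm p(r)}$ and $X$ is $r$-closed, the radius $R=(n+1)V2^rm^{r/2}$ suffices, and gives $\kappa\le2(n+1)2^rm^{r/2}$.*

The omitted case $V=0$ is trivial, since the iterates stay at $0$, which is then optimal. For $T\ge2$ and $\delta\le1/2$, the right side of (3) is $\mathcal O\big(\kappa^2V\ln T\sqrt{\ln(1/\delta)}/\sqrt T\big)$ with an absolute constant.

This is the stochastic bidding theorem of ALT, with the same step sizes and radii. Their bounds on $\kappa$ carry the additional terms $\sqrt n+\sqrt m$ and $(1+\sqrt n)m^r$, respectively. Removing the second lowers the bound on $\kappa^2$ from order $m^{2r}$ to order $m^r$, for fixed $n$ and $r$.

For the proof, take $z=\bar w$ in Proposition 4.1. By (a), the gap $f(w^t)-f(\bar w)$ is at most the conditional mean of $Y_t$. By (b), the weighted sum of these means is unlikely to be much larger than the weighted sum of the $Y_t$. By (c), the latter sum is small.

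Closedness is used only to ensure that the stated polynomial radius encloses an optimum. ALT do not list this condition, but their inversion step relies on it: the step applies a price bound, proved for bundles in $X$, to every subset of a feature. For general $X$ the claim about that radius is false.

**Proposition 5.2.** *For each $k\ge1$ there is an instance with two agents, $m=2k+3$ items, item prices, $\lambda=0$ and all values equal to $1$, whose unique optimum has a coordinate of absolute value $2^{k-2}$. For $k=7$ and $R=2(n+1)V\sqrt m$, the gap $f(\hat w^T)-f(\bar w)$ is bounded away from zero over all $T$.*

The existence of an optimum, the bound (2), and the rate (3) for $R\ge\|\bar w\|_2$ hold for every $X$.

## 6. Arbitrary bidding.

Proposition 4.1 assumes nothing about how valuations are chosen. It therefore also gives the regret bound of ALT for adversarial bidders.

**Theorem 6.1.** *Let $v^1,\dots,v^T$ be any valuations with $\|v^t\|_\infty\le V$, possibly chosen in response to the prices. Then $\sum_{t=1}^T\eta^t\mathscr D_\lambda(\,\cdot\,;v^t)$ has a minimizer $\bar w^T$, and if $R\ge\|\bar w^T\|_2$, then*
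$$
\sum_{t=1}^T\hat\eta^t\big(\mathscr D_\lambda(w^t;v^t)-\mathscr D_\lambda(\bar w^T;v^t)\big)\le\frac{\kappa^2Vh_T}{\sqrt T}.
$$
*The radii and the bounds on $\kappa$ in Theorem 5.1 apply under the same conditions.*

## 7. Conclusion.

The rate of price discovery follows from evaluating the maximum in (1) at two kinds of pairs. Pairs involving one bundle locate the optimum, and the pair chosen in a round bounds that round's regret. The pricing scheme enters only through the size of the excess supply and the recovery of parameters from prices. Proposition 5.2 shows that this recovery can be badly conditioned when the bundles are restricted. It would be useful to know which other families of bundles admit a radius polynomial in $m$.

## References

- J. Abernethy, S. Lahaie, and M. Telgarsky. 2016. Rate of price discovery in iterative combinatorial auctions. In *Proc. ACM EC*, 809. Full version: arXiv:1511.06017.
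- N. Alon and V. H. Vũ. 1997. Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs. *J. Combin. Theory Ser. A* 79, 133–160.
- K. Azuma. 1967. Weighted sums of certain dependent random variables. *Tôhoku Math. J.* 19, 357–367.
- S. Bikhchandani and J. M. Ostroy. 2002. The package assignment model. *J. Econom. Theory* 107, 377–406.
- N. Cesa-Bianchi, A. Conconi, and C. Gentile. 2004. On the generalization ability of on-line learning algorithms. *IEEE Trans. Inform. Theory* 50, 2050–2057.
- S. de Vries, J. Schummer, and R. V. Vohra. 2007. On ascending Vickrey auctions for heterogeneous objects. *J. Econom. Theory* 132, 95–118.
- A. Ene and H. L. Nguyen. 2022. High probability convergence for accelerated stochastic mirror descent. arXiv:2210.00679.
- S. Finster, P. W. Goldberg, E. Lock, and M. Tullii. 2026. Decentralized dynamics in trading networks. arXiv:2602.20868.
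- W. Hoeffding. 1963. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 13–30.
- S. Lahaie. 2011. A kernel-based iterative combinatorial auction. In *Proc. AAAI*.
- S. Lahaie and B. Lubin. 2025. Adaptive pricing in combinatorial auctions. *Management Science* 71, 8967–8993.
- A. Nemirovski, A. Juditsky, G. Lan, and A. Shapiro. 2009. Robust stochastic approximation approach to stochastic programming. *SIAM J. Optim.* 19, 1574–1609.
- R. Paes Leme and S. C.-W. Wong. 2015. Computing Walrasian equilibria: Fast algorithms and structural properties. arXiv:1511.04032.
- M. Zinkevich. 2003. Online convex programming and generalized infinitesimal gradient ascent. In *Proc. ICML*, 928–936.

## APPENDIX

## A. Deferred proofs.

The first three proofs, together with (2), establish the main theorem.

**Proof of Proposition 3.1.** By (1), $\mathscr D_\lambda(w;v)$ is convex in $w$ and lies between $0$ and $n\|v\|_\infty+\mathscr D_\lambda(w;0)$. So $f$ is finite and convex, hence continuous, and $f(0)\le nV$. Taking $(b,q)=(e,0)$ and $(b,q)=(0,e)$ in (1), for each standard basis vector $e$, gives $\mathscr D_\lambda(w;v)\ge\|Gw\|_\infty-\|v\|_\infty$. Therefore
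$$
f(w)\le f(0)\quad\Longrightarrow\quad\|Gw\|_\infty\le(n+1)V. \tag{4}
$$
On the row space $W$ of $G$, the map $w\mapsto\|Gw\|_\infty$ is a norm. Thus $\{w\in W:f(w)\le f(0)\}$ is compact, and contains a minimizer $\bar w$ of $f$ over $W$. Orthogonal projection onto $W$ preserves $Gw$ and does not increase $\|w\|_2$, so $\bar w$ minimizes $f$ over $\mathbf R^d$.

For $G_{\mathrm{id}}$, each of the $\ell$ coordinates of $\bar w$ is a price, and (4) gives the bound.

For $G_{\mathrm p(r)}$, fix a feature $S$. If $S$ lies in no bundle of $X$, its column of $G$ vanishes, so $\bar w(S)=0$ because $\bar w\in W$. Otherwise every nonempty subset $x$ of $S$ is in $X$, and (4) bounds its price $\bar p(x)=\sum_{\emptyset\ne A\subseteq x}\bar w(A)$. Now
$$
\sum_{\emptyset\ne x\subseteq S}(-1)^{|S\setminus x|}\,\bar p(x)
=\sum_{\emptyset\ne A\subseteq S}\bar w(A)\sum_{A\subseteq x\subseteq S}(-1)^{|S\setminus x|}
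=\bar w(S),
$$
since the inner sum vanishes unless $A=S$. Hence $|\bar w(S)|\le2^r(n+1)V$, and there are at most $m^r$ features. ∎

**Proof of Proposition 4.1.** The pair $(b^t,q^t)$ attains the maximum in (1) at $w^t$ and is a candidate at $z$. This gives (a):
$$
\begin{aligned}
\mathscr D_\lambda(w^t;v^t)-\mathscr D_\lambda(z;v^t)
&\le(q^t-b^t)^\top G(w^t-z)+\tfrac\lambda2\big(\|w^t\|_2^2-\|z\|_2^2\big)\\
&=Y_t-\tfrac\lambda2\|w^t-z\|_2^2\;\le\;Y_t .
\end{aligned}
$$
Since $\|w^t\|_2\le R$ and $\lambda\le1/V$, we have $\|g^t\|_2\le\kappa$ and $\|w^t-z\|_2\le2R\le2\kappa V$. This gives (b).

Projection onto the ball does not increase the distance to the point $z$ of the ball, so
$$
\|w^{t+1}-z\|_2^2\le\|w^t-z-\eta^tg^t\|_2^2\le\|w^t-z\|_2^2-2\eta^tY_t+\kappa^2V^2/t .
$$
Summing over $t\le T$ yields $2\sum_t\eta^tY_t\le\|z\|_2^2+\kappa^2V^2h_T$. Part (c) follows because $\|z\|_2\le\kappa V$ and $h_T\ge1$. ∎

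**Proof of Theorem 5.1.** Proposition 3.1 gives a minimizer and shows that the two radii suffice. Both satisfy $n\sqrt d\le R/V$, so (2) gives $\kappa\le2R/V$, as claimed. The first inequality of (3) is convexity. For the second we may assume $\kappa>0$, since otherwise $R=0$ and $w^t=\bar w=0$.

Take $z=\bar w$ in Proposition 4.1, and let $\mathbf E_t$ denote expectation given the rounds before $t$. These rounds determine $w^t$ and are independent of $v^t$, so (a) gives $f(w^t)-f(\bar w)\le\mathbf E_tY_t$. Set
$$
Z_t=\frac{\mathbf E_tY_t-Y_t}{4\kappa^2V},\qquad M=\sum_{t=1}^T\frac{Z_t}{\sqrt t}.
$$
Then, by (c),
$$
\sum_{t=1}^T\eta^t\big(f(w^t)-f(\bar w)\big)\le\sum_{t=1}^T\eta^tY_t+4\kappa^2V^2M\le\kappa^2V^2(h_T+4M). \tag{5}
$$
We have $\mathbf E_tZ_t=0$, and $|Z_t|\le1$ by (b). For real $a$, convexity gives $e^{aZ_t}\le\cosh a+Z_t\sinh a$, so $\mathbf E_te^{aZ_t}\le\cosh a\le e^{a^2/2}$. Applying this with $a=\theta/\sqrt t$ for $t=T,\dots,1$ gives $\mathbf Ee^{\theta M}\le e^{\theta^2h_T/2}$.

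Choose $\theta=\sqrt{2\ln(1/\delta)/h_T}$. By Markov's inequality, $\Pr[M>\theta h_T]\le e^{-\theta^2h_T/2}=\delta$. Outside this event, $4M\le4\theta h_T\le6\sqrt{h_T\ln(1/\delta)}$. Substituting in (5) and dividing by $\sum_t\eta^t\ge V\sqrt T$ proves (3). ∎

**Proof of Proposition 5.2.** Take items $\alpha,\beta,\gamma$ and $k$ further disjoint pairs of items $I_1,\dots,I_k$. Put $I_0=\{\gamma\}$. Let $X$ consist of the three two-element subsets of $\{\alpha,\beta,\gamma\}$, together with the bundles
$$
\{\alpha,\beta,y\}\cup I_{j-1}\qquad(1\le j\le k,\ y\in I_j).
$$
Each bundle contains at least two of $\alpha,\beta,\gamma$, so the seller can sell at most one bundle. If $p_{\min}$ and $p_{\max}$ are the lowest and highest bundle prices, then
$$
f(w)=2\max\{1-p_{\min},0\}+\max\{p_{\max},0\}\ge1+|1-p_{\min}|+(p_{\max}-p_{\min}).
$$
Thus $f\ge1$, with equality exactly when every bundle has price $1$.

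That linear system has exactly one solution. The three two-item bundles force $w(\alpha)=w(\beta)=w(\gamma)=1/2$. The remaining equations read $w(y)=-\sum_{y'\in I_{j-1}}w(y')$ for $y\in I_j$, which gives $w(y)=(-2)^{j-2}$.

For $k=7$ the optimum has norm at least $32$, whereas $R=6\sqrt{17}<25$. The minimum of $f$ over the ball of radius $R$ is therefore strictly greater than $1$, and every $\hat w^T$ lies in that ball. ∎

**Proof of Theorem 6.1.** Apply Proposition 3.1 to the distribution that puts mass $\hat\eta^t$ on $v^t$. This gives the minimizer and the radii, and (2) bounds $\kappa$ as before. For the rate, combine parts (a) and (c) of Proposition 4.1 with $z=\bar w^T$, and divide by $\sum_t\eta^t\ge V\sqrt T$. ∎
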